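\documentclass[a4paper]{lipics-v2021}
\title{Dynamic Query Testing for MSO on Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation $\rightarrow$ Tree languages}
\keywords{MSO, forest algebra, updates, query time, cell probe model}
\hideLIPIcs
\nolinenumbers

\newcommand{\AL}{\mathbf{AL}}
\newcommand{\AT}{\mathbf{AT}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{dynamic testing problem} for monadic second-order logic:
given a fixed formula and a forest with $n$ nodes whose labels change over time,
decide whether given tuples of nodes satisfy the formula. We allow
polylogarithmic time per update and ask for the optimal query time. It is known
that $O(\log n/\log\log n)$ always suffices, and that some formulas require it.

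We show that every formula has query time either $O(\log\log n)$ or
$\Theta(\log n/\log\log n)$, according to whether a decidable equation holds. In
the second case, the formula encodes the marked ancestor problem or prefix sums
in a cyclic group. For formulas with a neutral letter, we obtain a decidable
trichotomy between $\Theta(1)$, $\Theta(\log\log n)$, and
$\Theta(\log n/\log\log n)$. All lower bounds are unconditional.

The dichotomy extends to graphs of bounded treewidth. We also classify the time
needed to report, after an update, whether a forest belongs to a regular
language. This solves the response-time version of a classification problem left
open by Amarilli, Barloy, Jachiet, and Paperman~\cite{ABJP}.
\end{abstract}

\section{Introduction}
Suppose that a document is stored as a tree, that its node labels are edited
over time, and that we keep asking the same question about its nodes. For
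instance, on the alphabet $\{a,b,c\}$, we may ask about a node~$x$:
\begin{enumerate}
\item Does $x$ have a descendant labeled $a$?
\item Among the nodes labeled $a$ or $b$ that precede $x$ in preorder, is the
last one labeled $a$?
\item Does $x$ have an ancestor labeled $a$?
\end{enumerate}
Let $n$ be the size of the tree, and allow polylogarithmic time per relabeling.
The first question can then be answered in constant time. Indeed, build a
balanced binary tree over the preorder sequence, store the first and last $a$
below each of its nodes, and inspect the children of the lowest node that spans
the descendants of~$x$. The second question is the colored predecessor problem,
which takes time $\Theta(\log\log n)$~\cite{vEB,PT}. The third is the marked
ancestor problem, which takes time $\Theta(\log n/\log\log n)$~\cite{AHR}. All
three can be written in monadic second-order logic (MSO). Our goal is to
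determine the query time of an arbitrary fixed MSO formula. We call this task
\emph{dynamic testing}.

Without updates, factorization techniques give constant query time for every
formula \cite{Colcombet,KS}. With updates, MSO on trees has been studied for the
incremental validation of XML documents~\cite{BPV} and for the enumeration of
answers~\cite{ABMN,KMN}. These works give bounds that hold for all formulas, and
do not separate the easy formulas from the hard ones. Validation is a case of
dynamic testing, since an MSO formula can ask whether relabeling $x$ would leave
the document valid.

\subparagraph*{Dynamic membership for words and forests~\cite{AJP,ABJP}.}
The closest results concern \emph{dynamic membership}. There, the only query
asks whether the whole input belongs to a fixed regular language, and the cost
is that of the slowest operation. For words, Amarilli, Jachiet, and
Paperman~\cite{AJP}, building on~\cite{FMS}, prove that this cost is
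$O(\log\log n)$ if the stable semigroup of the language satisfies the equation
\begin{equation}\label{eq:sg}
x^{\omega+1}yx^{\omega}=x^{\omega}yx^{\omega+1},
\end{equation}
and is $\Theta(\log n/\log\log n)$ otherwise. They also characterize constant
time, under a conjecture on priority queues. Their algorithm works by induction
on $\calJ$-classes. When a factor that stays within one class is cut in two, it
does not compute the true group coordinates of the pieces. It stores any
coordinates that are consistent with what it knows, and~\eqref{eq:sg} ensures
that the final product is still correct.

For forests, Amarilli, Barloy, Jachiet, and Paperman~\cite{ABJP} prove a general
$O(\log n/\log\log n)$ bound, and conditionally characterize constant time for
languages with a neutral letter. They point out two sources of matching lower
bounds, namely prefix sums and marked ancestors. They leave open which languages
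lie between the two extremes, and what happens without a neutral
letter~\cite[Section~7]{ABJP}.

\subparagraph*{Our contributions.}
We address this classification for the time needed to \emph{answer}, when
updates may take polylogarithmic time. This is the regime in which the classical
lower bounds~\cite{FS,AHR,PT} are usually stated. We do not classify the cost of
the slowest operation (see Section~\ref{sec:future}).

First, in Section~\ref{sec:forks}, we associate a finite category to a formula.
Its arrows describe how a query is transformed along a path of a forest algebra
term. We call an arrow a \emph{fork} if it can be obtained from both holes of a
term with two holes. Two equations on idempotent forks define the classes $\AL$
and $\AT$. The equation of $\AL$ is a counterpart of~\eqref{eq:sg} for trees.

Second, in Section~\ref{sec:al}, we show that a failure of this equation yields
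one of the two known hard problems, and that otherwise queries take time
$O(\log\log n)$. The algorithm takes its main idea from~\cite{AJP}: we use
induction on $\calJ$-classes, and replace a value that we cannot compute by any
consistent one. The new ingredient is a counting argument. Below any node of a
balanced term, the paths whose arrows are not forks lie on a constant number of
branches, so we can maintain all of them. Any other path can either be evaluated
directly, or has an idempotent fork near each end. The equation then makes its
middle irrelevant.

Third, in Section~\ref{sec:at}, we show that the same algorithm takes constant
time on $\AT$, and that formulas outside $\AT$ with a neutral letter encode
predecessor search. We obtain:

\begin{theorem}\label{thm:main}
Let $\varphi$ be an MSO formula on forests, and consider dynamic testing for
$\varphi$ under relabelings, with polylogarithmic update time.
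\begin{itemize}
\item If $\varphi$ is in $\AT$, then the query time is $O(1)$.
\item If $\varphi$ is in $\AL$ but not in $\AT$, then the query time is
$O(\log\log n)$. If moreover $\varphi$ has a neutral letter, then it is
$\Theta(\log\log n)$.
\item If $\varphi$ is not in $\AL$, then the query time is
$\Theta(\log n/\log\log n)$.
\end{itemize}
The upper bounds hold with update time $O(\log^2 n)$ and preprocessing time
$O(n\log^2 n)$. It is decidable which case applies.
\end{theorem}

In Section~\ref{sec:languages}, we deduce classifications for dynamic membership
and for graphs of bounded treewidth. Section~\ref{sec:future} discusses variants
and the questions that we do not settle.

\section{Preliminaries and Problem Statement}
\subparagraph*{Computation model.}
All data structures are deterministic, and all times are worst-case over inputs
of size at most~$n$. Upper bounds are for the RAM with words of $\Theta(\log n)$
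bits. Lower bounds hold in the cell probe model with the same word size, and
with no restriction on the preprocessing.

\subparagraph*{Problem statement.}
We consider ordered unranked forests. Each node has a \emph{color} from a finite
set $\Gamma$, which never changes, and a \emph{letter} from a finite set
$\Sigma$. Colors are only needed for the application to graphs, and a forest is
\emph{uncolored} if $|\Gamma|=1$. Formulas may use the colors, the letters, the
descendant relation, and the sibling order.

Fix an MSO formula $\varphi(x_1,\dots,x_k)$ with $k\geq1$ free node variables.
In the \emph{dynamic testing problem}, we preprocess a forest and then receive
updates and queries. An update changes the letter of one node. A query gives $k$
nodes and asks whether they satisfy $\varphi$. The \emph{query time} of
$\varphi$ is $O(f)$ if some structure with polylogarithmic update time achieves
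this bound, and $\Omega(f)$ if every such structure requires it.

For a formula on uncolored forests, a letter is \emph{neutral} if the answer to
a query never changes when we take a node with this letter, other than the
queried nodes, and replace it by its sequence of children.

\subparagraph*{Forest algebra.}
We represent a query by putting a \emph{flag} $i$ on the node assigned to $x_i$.
Let $L_\varphi$ be the set of forests in which each flag $1,\dots,k$ occurs
exactly once and the flagged nodes satisfy $\varphi$. This language is
regular~\cite{TW}. An object without flags is \emph{plain}, and the \emph{plain
version} of an object is obtained by erasing its flags.

A \emph{context} is a forest with one special leaf $\square$, which can be
replaced by a forest or a context. There are five basic operations: the
concatenation $+$ of two forests, or of a forest and a context in either order,
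and the substitution $\circ$ of a forest or of a context into a context. Two
forests $F,F'$ are equivalent if $R\circ F\in L_\varphi\Leftrightarrow R\circ
F'\in L_\varphi$ for all contexts $R$. Two contexts $C,C'$ are equivalent if
$C\circ F$ and $C'\circ F$ are equivalent for all forests $F$. This relation is
a congruence of finite index. Its quotient is the \emph{syntactic forest
algebra} $(H,V)$, which can be computed from $\varphi$~\cite{BW}. We treat the
set $H$ of classes of forests and the set $V$ of classes of contexts as
disjoint. An element of $H$ is \emph{accepting} if its forests are in
$L_\varphi$.

\subparagraph*{Terms.}
A \emph{term} is a binary expression tree over the five operations. Each leaf is
a single node, a single node whose only child is $\square$, the empty forest, or
the empty context. A term has \emph{sort} $H$ or $V$ according to whether it
denotes a forest or a context, and its \emph{value} is the class of the denoted
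object. Every forest and every context is denoted by a term. A \emph{relabeling}
of a term changes only letters at its leaves, so it amounts to updates on the
denoted object.

Terms may have \emph{holes}, each with a sort, into which we can plug terms or
values. We write $p[s]$ for the result of plugging $s$ into $p$, and $[p]$ for
the map that $p$ induces on values. The definition of the congruence gives:

\begin{observation}\label{obs:sep}
For any two distinct values $h,h'$ of the same sort, there is a term $r$ of sort
$H$ with one hole, possibly with flags, such that exactly one of $[r](h)$ and
$[r](h')$ is accepting. We say that $r$ \emph{separates} $h$ and $h'$.
\end{observation}

We use the following balancing result. It is stated in~\cite{KMN} for trees; for
a forest, add a root and then replace the corresponding leaf of the term by the
empty context.

\begin{theorem}[\cite{KMN}]\label{thm:balance}
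Given a forest with $n$ nodes, one can compute in linear time a term of size
$O(n)$ and height $O(\log n)$ that denotes it.
\end{theorem}

\subparagraph*{Hard problems.}
In the \emph{marked ancestor problem}, updates mark and unmark nodes of a fixed
rooted tree, and a query asks whether a node has a marked ancestor. By adding
linearly many nodes that are never marked, we may assume that all internal nodes
have two children and that queries are made at leaves. In
\emph{prefix-$\ZZ_d$}, updates change entries of an array $y_1,\dots,y_m$ over
$\ZZ_d$, and a query asks for a sum $y_1+\dots+y_i$.

\begin{theorem}\label{thm:hard}
With polylogarithmic update time, the following problems require query time
$\Omega(\log m/\log\log m)$ on inputs of size $m$: the marked ancestor
problem~\cite{AHR}, and prefix-$\ZZ_d$ for any fixed $d\geq2$ (see~\cite{FS} for
$d=2$, and~\cite{PD,PTa} for general groups).
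\end{theorem}

The \emph{colored predecessor problem} is static. We store a set of $m$ keys
from $\{0,\dots,m^2-1\}$, each red or blue. A query $x$ asks for the color of
the largest key that is at most~$x$.

\begin{theorem}[\cite{PT}]\label{thm:pred}
With $m\log^{O(1)}m$ cells of $\Theta(\log m)$ bits, the colored predecessor
problem requires $\Omega(\log\log m)$ probes per query.
\end{theorem}

\subparagraph*{General algorithms.}
The upper bound in the last case of Theorem~\ref{thm:main} is already known:

\begin{theorem}[\cite{ABJP}]\label{thm:general}
Membership in any fixed regular forest language can be maintained in time
$O(\log n/\log\log n)$ per relabeling, after linear preprocessing.
\end{theorem}

We apply this to $L_\varphi$. To answer a query, we add its flags, read the
answer, and remove the flags again.

\section{Arrows and Forks}\label{sec:forks}
This section defines the finite object from which we read the query time of
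$\varphi$.

\subparagraph*{Frames and profiles.}
A \emph{frame} is a plain term with one hole. It is \emph{vertical} if all nodes
on the path from the hole to the root, both included, have sort $V$. The
\emph{profile} of a frame $p$ consists of the sorts of its hole and root, the
information whether it is vertical, and the set
\[
\{[p'] \mid p' \text{ is a relabeling of } p\}.
\]
There are finitely many profiles, and relabelings preserve them. The profile of
$q[p]$ is determined by those of $q$ and $p$, because the two frames can be
relabeled independently. So profiles form a finite category whose objects are
the two sorts. They play the role that the stable semigroup has in~\cite{AJP}:
they record what updates can achieve when there is no neutral letter.

\subparagraph*{Arrows.}
Let $g$ be the value of a plain term. We write $A_g$ for the set of values of
the terms whose plain version has value $g$. Thus $A_g$ contains $g$, together
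with the values into which a query can turn it. A frame $p$ whose hole has the
sort of $g$ maps $A_g$ into $A_{[p](g)}$.

The \emph{arrow of $p$ at $g$} consists of the \emph{source} $g$, the
\emph{target} $[p](g)$, the profile of $p$, and the restriction of $[p]$ to
$A_g$. We write $a\colon g\to g'$ for an arrow, and $a(h)$ for the image of
$h\in A_g$. Arrows compose from right to left, like maps, and form a finite
category. This is a variant of the derived category construction~\cite{Tilson}.
We let $N$ be the number of arrows. A \emph{loop} is an arrow $w\colon g\to g$,
and $w^\omega$ is its idempotent positive power.

\begin{claim}\label{clm:realize}
Let $p$ be a frame, and let $a\colon g\to g'$ be an arrow with the same profile
as $p$. Then $a$ is the arrow at $g$ of a relabeling of $p$.
\end{claim}
\begin{proof}
The arrow $a$ comes from a frame $q$ with the same profile as $p$. The map $[q]$
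belongs to this profile, so it is induced by a relabeling of $p$.
\end{proof}

In any finite category, we write $X\leq_\calJ Y$ if $X=SYS'$ for some $S,S'$.
The classes of this preorder are the \emph{$\calJ$-classes}.

\subparagraph*{Forks.}
An arrow $a\colon g\to g'$ is a \emph{fork} if there is a plain term $b$ with
two holes such that
\[
[b](h,g)=[b](g,h)=a(h)\qquad\text{for all }h\in A_g.
\]
If $a$ is vertical, we also require that the paths from both holes to the root
of $b$ contain only nodes of sort $V$. We call $b$ a \emph{witness} for $a$.
Note that $[b](g,g)=g'$. Forks are reminiscent of the patterns that govern the
ambiguity of finite automata~\cite{WS}.

\begin{lemma}\label{lem:ideal}
A product of arrows is a fork as soon as one of its factors is a fork.
\end{lemma}
\begin{proof}
Consider a product $a'aa''$, where $a$ has a witness $b$ and where $a',a''$ come
from frames $q,p$. The term $q[b[p[\cdot],p[\cdot]]]$ satisfies the required
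equalities for $a'aa''$, because $a''$ maps into the domain of $a$. If $a'aa''$
is vertical, then so are its three factors, so the condition on sorts also
holds.
\end{proof}

\subparagraph*{The two classes.}
The names of our classes stand for \emph{absorbed loops} and \emph{absorbed
transitions}.

\begin{definition}
The formula $\varphi$ is in $\AL$ if
\[
ewe=e
\]
for every idempotent fork $e\colon g\to g$ and every loop $w\colon g\to g$ with
the same profile as $e$.

The formula $\varphi$ is in $\AT$ if
\[
e_2te_1=e_2t'e_1
\]
for all idempotent forks $e_1\colon g_1\to g_1$ and $e_2\colon g_2\to g_2$ and
all arrows $t,t'\colon g_1\to g_2$ with the same profile, provided that the
profiles of $e_1$, $e_2$, and $e_2te_1$ are in the same $\calJ$-class.
\end{definition}

Taking $e_1=e_2=t'=e$ and $t=w$ shows that $\AT\subseteq\AL$.

Two examples explain the equation of $\AL$; we ignore profiles in both. If $x$
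is the value of a plain context, then $h\mapsto x^\omega hx^\omega$ is an
idempotent fork at $x^\omega$, and $h\mapsto x^{\omega+1}hx^{2\omega-1}$ is a
loop. For these, the equation is equivalent to
$x^{\omega+1}hx^\omega=x^\omega hx^{\omega+1}$, as in~\eqref{eq:sg}. If instead
$g$ is the value of a plain forest with $g+g=g$, then $h\mapsto g+h+g$ is an
idempotent fork, and the equation reads $g+w(g+h+g)+g=g+h+g$. It says that a
query cannot detect an ancestor that the plain forest does not reveal.

\begin{proposition}\label{prp:decide}
It is decidable whether a formula is in $\AL$, and whether it is in $\AT$.
\end{proposition}
\begin{proof}
By saturation under the five operations, we compute all pairs formed by the
value of a term and the value of its plain version. This gives the sets $A_g$.
In the same way, we compute all pairs formed by the value of a plain term and
the set of values of its relabelings. This gives the map and the profile of
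every frame whose hole is a child of the root. Closing under composition and
adding identities gives them for all frames, and hence gives all arrows. A plain
term with two holes consists of three frames joined by one operation, so we can
list the maps of these terms, together with the condition on sorts. This gives
the forks. Both definitions can then be checked exhaustively.
\end{proof}

\section{Dynamic Testing for Formulas in $\AL$}\label{sec:al}
We now prove the dichotomy. We begin with the formulas outside $\AL$, and then
give the algorithm for those in $\AL$.

\subparagraph*{Lower bound.}
A failure of the equation gives one of two hard problems, depending on whether
$ewe$ belongs to a group with identity $e$.

\begin{theorem}\label{thm:lbal}
If $\varphi$ is not in $\AL$, then its query time is
$\Omega(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Take $e,w\colon g\to g$ that violate the equation, and let $f=ewe\neq e$. Let
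$b$ be a witness for $e$, and let $p$ be a frame whose arrow at $g$ is $e$. The
profile of $e$ is idempotent, so all powers of $f$ have this profile. By
Claim~\ref{clm:realize}, for each $j\geq1$ there is a relabeling $p_j$ of $p$
whose arrow at $g$ is $f^j$. Set $p_0=p$. Note that $ef=fe=f$, and that a power
of $f$ which differs from $e$ must differ from it as a map.

\emph{Case 1: $f^\omega\neq e$.} Choose $h\in A_g$ with $f^\omega(h)\neq e(h)$,
and a term $r$ that separates these two values. Let $s^*$ be a term of value $h$
whose plain version $s$ has value $g$. One of $r[p[s^*]]$ and $r[p_\omega[s^*]]$
denotes a forest of $L_\varphi$. Hence each flag occurs exactly once in $r$ and
$s^*$ together.

Given a marked ancestor instance with $m$ nodes, define a term $s_z$ for each of
its nodes $z$:
\[
s_z=p[s]\ \text{ if $z$ is a leaf},\qquad
s_z=p\bigl[b[s_{z'},s_{z''}]\bigr]\ \text{ if $z$ has children $z',z''$}.
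\]
Our forest is obtained by plugging the term of the root into the plain version
of $r$. It has $O(m)$ nodes. To mark $z$, we relabel its copy of $p$ to
$p_\omega$, and to unmark $z$ we undo this. Each operation takes $O(1)$ updates,
and every $s_z$ always has value $g$.

To query a leaf $z$, we use the flags of $r$ and the flags of $s^*$, the latter
placed in the copy of $s$ at $z$. That copy then has value $h$. On the way up,
each copy of $b$ applies $e$, because its other argument has value $g$. Each
copy of $p$ applies $e$ or $f^\omega$. So the value entering $r$ is
$f^\omega(h)$ if some node on the path from $z$ to the root is marked, and is
$e(h)$ otherwise. The answer distinguishes these cases, and
Theorem~\ref{thm:hard} applies.

\emph{Case 2: $f^\omega=e$.} Choose $h'\in A_g$ with $f(h')\neq e(h')$, and let
$h=e(h')$. Then $e(h)=h$, $f(h)\neq h$, and $f^\omega(h)=h$. Let $d\geq2$ be the
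least positive integer with $f^d(h)=h$. The values $h_j=f^j(h)$ for $j\in\ZZ_d$
are distinct and are fixed by $e$. Choose $s^*$ and $s$ for $h$ as in Case~1.

We represent an array $y_1,\dots,y_m$ over $\{0,\dots,d-1\}$ by the term $s_1$,
where
\[
s_{m+1}=s,\qquad s_i=p_{y_i}\bigl[b[s,s_{i+1}]\bigr]\quad(1\leq i\leq m).
\]
Changing an entry takes $O(1)$ updates, and every $s_i$ always has value $g$. If
we put the flags of $s^*$ on the copy of $s$ displayed in $s_i$, then $s_1$
takes the value $h_{y_1+\dots+y_i}$. For each pair $j\neq j'$, we keep one data
structure, in which $s_1$ is plugged into the plain version of a term separating
$h_j$ and $h_{j'}$. As in Case~1, the flags of this term and those of $s^*$ form
a query. Exactly one of the $d$ values agrees with the answers of all these
structures. We thus solve prefix-$\ZZ_d$, and Theorem~\ref{thm:hard} applies
again.
\end{proof}

\subparagraph*{Upper bound.}
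The remainder of the section is devoted to the converse.

\begin{theorem}\label{thm:ubal}
If $\varphi$ is in $\AL$, then dynamic testing can be solved with query time
$O(\log\log n)$, update time $O(\log^2n)$, and preprocessing time
$O(n\log^2n)$.
\end{theorem}

We use the hypothesis on $\varphi$ only at the last step, so that the rest of
the proof can be reused in Section~\ref{sec:at}.

\subparagraph*{Paths and proof structure.}
Let $T$ be the plain term given by Theorem~\ref{thm:balance} for the input
forest, and let $D=O(\log n)$ be its height. An update relabels one leaf of $T$.
From now on, nodes are nodes of $T$, and each node counts as its own ancestor
and descendant. We write $\val(u)$ for the value of the subterm at $u$.

A \emph{path} is a pair $(v,u)$ where $u$ is an ancestor of $v$. It is
\emph{empty} if $v=u$. It defines a frame, obtained from the subterm at $u$ by
replacing the subterm at $v$ with a hole. We write $\alpha(v,u)$ for the arrow
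of this frame at $\val(v)$. If $x$ lies on the path, then
\[
\alpha(v,u)=\alpha(x,u)\,\alpha(v,x),
\]
and we call $(x,u)$ an \emph{upper part} and $(v,x)$ a \emph{lower part} of the
path.

We precompute the depth and the array of ancestors of every node, a structure
for lowest common ancestors in constant time~\cite{HT}, and the profiles of all
$O(nD)$ paths. Updates change none of this. We also maintain $\val$ at every
node, in time $O(D)$ per update. So we know in constant time the source, target,
and profile of the arrow of any path. We also know the whole arrow of any path
with at most one edge. It remains to compute the arrows of longer paths:

\begin{claim}\label{clm:query}
A query can be answered by computing the arrows of $O(1)$ paths, with $O(1)$
additional time.
\end{claim}
\begin{proof}
Let $X$ consist of the root, the flagged leaves, and their pairwise lowest
common ancestors. We compute bottom-up the value $h_x\in A_{\val(x)}$ that each
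$x\in X$ takes when the flags are present. This is immediate for leaves. For an
internal node $x$, we need the values of its two children. A child $c$ with no
flag below it has value $\val(c)$. Otherwise, let $y$ be the highest descendant
of $c$ in $X$. All flags below $c$ are below $y$, so $c$ has value
$\alpha(y,c)(h_y)$. Finally, we check whether the value of the root is
accepting.
\end{proof}

We first maintain the arrows that are not forks, and then obtain the others by
induction.

\subparagraph*{Thin paths.}
Let $\Thin(u)$ be the set consisting of $u$ and of the descendants $v$ of $u$
such that $\alpha(v,u)$ is not a fork. By Lemma~\ref{lem:ideal},
\begin{equation}\label{eq:closed}
\text{if $v\in\Thin(u)$ and $x$ lies on $(v,u)$, then $v\in\Thin(x)$ and
$x\in\Thin(u)$.}
\end{equation}
In particular, $\Thin(u)$ is a tree rooted at $u$. This tree is small:

\begin{lemma}\label{lem:thin}
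The tree $\Thin(u)$ has at most $N$ leaves, and hence $O(D)$ nodes.
\end{lemma}
\begin{proof}
Otherwise, it has two distinct leaves $v,v'$ with $\alpha(v,u)=\alpha(v',u)$.
Neither is an ancestor of the other, so both differ from $u$. They have the same
value $g$, the source of this arrow. Let $b$ be the subterm at $u$ with holes at
$v$ and $v'$. For $h\in A_g$, both $[b](h,g)$ and $[b](g,h)$ equal
$\alpha(v,u)(h)$. If the arrow is vertical, then both paths contain only nodes
of sort $V$. So $b$ witnesses that $\alpha(v,u)$ is a fork, a contradiction.
\end{proof}

\begin{lemma}\label{lem:peel}
With preprocessing time $O(nD)$ and update time $O(D^2)$, we can support the
following operation in constant time. Given a nonempty path, it returns either
the arrow of the path, or a nonempty upper part whose arrow is a fork, together
with that arrow. The same holds for lower parts.
\end{lemma}
\begin{proof}
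For each $u$, we store a list of the nodes of $\Thin(u)$ and a list of its
leaves. For each $v$, we store an array indexed by the depths of the ancestors
$u$ of $v$. The entry for $u$ is $\alpha(v,u)$ if $v\in\Thin(u)$, and is blank
otherwise. We also store the number of non-blank entries. By~\eqref{eq:closed},
these entries are those of the lowest ancestors of $v$. So this number locates
the highest node $u$ with $v\in\Thin(u)$.

The set $\Thin(u)$ and its arrows depend only on the subterm at $u$. An update
therefore affects them only for the $O(D)$ ancestors $u$ of the relabeled leaf,
which we process bottom-up. We first scan the old list of $u$ to erase its
entries. By~\eqref{eq:closed}, every node $v\neq u$ of the new set belongs to
$\Thin(c)$ for a child $c$ of $u$. For each such candidate, we compute
$\alpha(c,u)\alpha(v,c)$ and look up whether it is a fork. We then write the new
entries, adjust the counters, and find the leaves by testing the children of
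each listed node. By Lemma~\ref{lem:thin}, this takes time $O(D)$ for each $u$.
The preprocessing does the same for all nodes.

Now consider a nonempty path $(v,u)$. If $v\in\Thin(u)$, we return the stored
arrow. So assume that $v\notin\Thin(u)$.

For an upper part, let $y$ be the lowest node of the path that belongs to
$\Thin(u)$. It is the deepest of the lowest common ancestors of $v$ with the
leaves of $\Thin(u)$, so we find it in constant time. Let $x$ be the child of
$y$ on the path. Then $x\notin\Thin(u)$, so $\alpha(x,u)$ is a fork. We compute
it as $\alpha(y,u)\alpha(x,y)$.

For a lower part, let $y$ be the highest node with $v\in\Thin(y)$. It lies
strictly below $u$. Let $x$ be its parent. Then $\alpha(v,x)$ is a fork, and we
compute it as $\alpha(y,x)\alpha(v,y)$.
\end{proof}

\subparagraph*{Induction on $\calJ$-classes.}
We run the induction on the part of an arrow that is always available. For an
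arrow $a\colon g\to g'$ with profile $E$, let
\[
\delta_0(a)=E\qquad\text{and}\qquad\delta_1(a)=(g,E,g').
\]
Both maps respect composition, and the image of each is a finite category. Fix
$\delta\in\{\delta_0,\delta_1\}$. The \emph{class} of an arrow $a$ is the
$\calJ$-class of $\delta(a)$ in this image, and the class of a path is that of
its arrow. We know the class of any path in constant time. The class of a
subpath is above or equal to the class of the whole path.

Call $\delta$ \emph{absorbing} if $e_2te_1=e_2t'e_1$ for all idempotent forks
$e_1\colon g_1\to g_1$ and $e_2\colon g_2\to g_2$ and all $t,t'\colon g_1\to
g_2$ with the same profile, provided that $e_1$, $e_2$, and $e_2te_1$ have the
same class.

\begin{proposition}\label{prp:induction}
Assume that $\delta$ is absorbing. Assume also that, for any nonempty path, we
can find in time $\tau\geq1$ its shortest nonempty upper part and its shortest
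nonempty lower part that have the same class as the path. Then we can compute
the arrow of any path in time $O(\tau)$.
\end{proposition}
\begin{proof}
Empty paths are immediate. Let $\pi$ be a nonempty path of class $J$. We use
induction on the number of classes strictly above $J$, so we may assume the
result for paths whose class is strictly above $J$. A \emph{block} is a nonempty
subpath of $\pi$ whose class is $J$ and whose arrow is a fork.

\emph{Finding one block.} Given a nonempty subpath $\rho$ of $\pi$, we show how
to obtain in time $O(\tau)$ either the arrow of $\rho$, or an upper part of
$\rho$ that is a block, together with its arrow. The case of lower parts is
symmetric.

If the class of $\rho$ is not $J$, then it is strictly above $J$, and we use the
induction hypothesis. Otherwise, find the shortest nonempty upper part $\rho_1$
of class $J$. Without its lowest edge, $\rho_1$ is empty or has a class strictly
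above $J$. So the induction hypothesis and one multiplication give the arrow of
$\rho_1$. Next, apply Lemma~\ref{lem:peel} to $\rho$. Unless it returns the
arrow of $\rho$, it gives an upper part $\rho_2$ whose arrow is a known fork.
Take the longer of $\rho_1$ and $\rho_2$. It contains $\rho_2$, so its arrow is
a fork by Lemma~\ref{lem:ideal}. It contains $\rho_1$ and is contained in $\pi$,
so its class is $J$. Hence it is a block.

\emph{Skipping the middle.} We remove $N$ successive blocks from the top of
$\pi$, and then $N$ successive blocks from the bottom of what remains. If at
some point the remaining path is empty or its arrow is returned, we finish by
multiplying the known arrows. Otherwise, we have
\[
\alpha(\pi)=a_1\cdots a_N\;t\;c_N\cdots c_1,
\]
where the $a_i$ and $c_i$ are known forks of class $J$. We do not know $t$, but
we know its source, target, and profile. We look up any arrow $t'$ with the same
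source, target, and profile, and return $a_1\cdots a_N\,t'\,c_N\cdots c_1$.

\emph{Correctness.} Among the $N+1$ arrows $a_1\cdots a_i$ for $0\leq i\leq N$,
two are equal, say for indices $i<j$. Then $\ell=a_{i+1}\cdots a_j$ is a loop,
and $a_1\cdots a_i\,\ell=a_1\cdots a_i$. Let $e_2=\ell^\omega$, which is an
idempotent fork by Lemma~\ref{lem:ideal}. We can insert $e_2$ after $a_i$, so
$a_1\cdots a_N=a'e_2a''$ for some arrows $a',a''$. Symmetrically,
$c_N\cdots c_1=c''e_1c'$ for an idempotent fork $e_1$ that is a power of a
nonempty product of the $c_i$. Thus
\[
\alpha(\pi)=a'\;e_2\,(a''tc'')\,e_1\;c'.
\]
Each of $e_1$, $e_2$, and $e_2(a''tc'')e_1$ is a factor of $\alpha(\pi)$ and has
a factor of class $J$. So all three have class $J$. The arrows $a''tc''$ and
$a''t'c''$ have the same source, target, and profile. Since $\delta$ is
absorbing, replacing $t$ by $t'$ does not change the product.

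Each call makes $O(N)$ recursive calls, and the depth of the recursion is at
most the number of classes. Both depend only on $\varphi$, so the total time is
$O(\tau)$.
\end{proof}

\subparagraph*{Using the equation.}
We take $\delta=\delta_1$. As an upper or lower part grows, its class can only
go down, and it ends at the class of the whole path. So we can find the parts
required by Proposition~\ref{prp:induction} by binary search in an array of
ancestors, in time $\tau=O(\log D)=O(\log\log n)$. This is the familiar search
over the levels of a tree~\cite{vEB,Willard}. It remains to show:

\begin{claim}\label{clm:absorb}
If $\varphi$ is in $\AL$, then $\delta_1$ is absorbing.
\end{claim}
\begin{proof}
Take $e_1,e_2,t,t'$ as in the definition. Let $E_i=\delta_1(e_i)$, and let
$X=\delta_1(e_2te_1)=\delta_1(e_2t'e_1)$. Then $X=E_2X=XE_1$, and $E_1,E_2,X$
are in the same $\calJ$-class.

We first invert $X$, by a standard argument on Green's relations. Write
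$E_1=SXS'=(SX)E_1S'$. Iterating gives $E_1=(SX)^jE_1(S')^j$ for all $j\geq1$.
Choose $j$ such that $(SX)^j$ is idempotent. Then $E_1=(SX)^jE_1=(SX)^j$, so
$E_1=YX$ for some $Y$. Symmetrically, $E_2=XY'$ for some $Y'$. Setting $R=YE_2$,
we get
\[
RX=YX=E_1\qquad\text{and}\qquad XR=XYXY'=XE_1Y'=E_2.
\]

Choose an arrow $\bar t\colon g_2\to g_1$ with $\delta_1(\bar t)=R$. The loop
$w_1=e_1\bar te_2t'e_1$ has image $E_1RX=E_1$, so it has the same profile as
$e_1$. The equation of $\AL$ gives $w_1=e_1w_1e_1=e_1$. Likewise, the loop
$w_2=e_2te_1\bar te_2$ has image $XRE_2=E_2$, so $w_2=e_2$. Therefore
\[
e_2te_1=e_2tw_1=e_2te_1\bar te_2t'e_1=w_2t'e_1=e_2t'e_1.\qedhere
\]
\end{proof}

Proposition~\ref{prp:induction} now gives the arrow of any path in time
$O(\log\log n)$. By Claim~\ref{clm:query}, this proves Theorem~\ref{thm:ubal}.

\section{Dynamic Testing for Formulas in $\AT$}\label{sec:at}
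The binary search is the only step of the query algorithm that takes more than
constant time. We show that it can be avoided for formulas in $\AT$. With a
neutral letter, no algorithm can avoid its cost for the other formulas.

\subparagraph*{Upper bound.}
This direction does not need a neutral letter.

\begin{theorem}\label{thm:ubat}
If $\varphi$ is in $\AT$, then dynamic testing can be solved with query time
$O(1)$, update time $O(\log^2n)$, and preprocessing time $O(n\log^2n)$.
\end{theorem}
\begin{proof}
The definition of $\AT$ says exactly that $\delta_0$ is absorbing. For
$\delta=\delta_0$, the class of a path depends only on its profile, so updates
do not change it. We can therefore perform the two binary searches for each of
the $O(nD)$ paths during the preprocessing, and store the results. We conclude
by Proposition~\ref{prp:induction} with $\tau=O(1)$ and by
Claim~\ref{clm:query}.
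\end{proof}

\subparagraph*{Lower bound.}
We now reduce from predecessor search. The two forks will occupy the upper and
lower parts of a complete binary tree, and the frontier between them will encode
the keys.

\begin{theorem}\label{thm:lbat}
If $\varphi$ has a neutral letter and is not in $\AT$, then its query time is
$\Omega(\log\log n)$.
\end{theorem}

Take $e_1,e_2,t,t'$ that violate the equation of $\AT$. We first bring them into
one of two forms.

\begin{claim}\label{clm:sorts}
There are idempotent forks $e_1\colon g_1\to g_1$ and $e_2\colon g_2\to g_2$,
and arrows $t,t'\colon g_1\to g_2$, such that $e_2te_1$ and $e_2t'e_1$ differ as
maps, and such that either \textup{(H)} $g_1$ and $g_2$ have sort $H$, or
\textup{(V)} all four arrows are vertical.
\end{claim}
\begin{proof}
A product is vertical exactly when all its factors are. Since the profiles of
$e_1$, $e_2$, and $e_2te_1$ are in the same $\calJ$-class, either all three are
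vertical or none is. In the first case, (V) holds.

In the second case, cut a frame for $e_i$ at a node of sort $H$ on the path from
its hole to its root. This gives $e_i=a_ic_i$, where the target of $c_i$ has
sort $H$. The loop $\hat e_i=c_ie_ia_i$ is idempotent, and is a fork by
Lemma~\ref{lem:ideal}. Let $\hat t=c_2ta_1$ and $\hat t'=c_2t'a_1$. We have
$a_2\hat e_2\hat t\hat e_1c_1=e_2te_1$, and likewise for $t'$. Hence
$\hat e_2\hat t\hat e_1\neq\hat e_2\hat t'\hat e_1$, and the new arrows satisfy
(H).

In both cases, the two products have the same source, target, and profile, so
they differ as maps.
\end{proof}

In case (H), call a frame \emph{usable} if its hole and root have sort $H$, and
let $\oplus$ be the concatenation of forests. In case (V), call a frame usable
if it is vertical, and let $\oplus$ be the substitution of a context into a
context. In both cases, usable frames are closed under composition. Let $b_1$
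and $b_2$ be witnesses for $e_1$ and $e_2$.

\begin{claim}\label{clm:slot}
\begin{enumerate}
\item Up to exchanging its holes, each $b_i$ induces a map of the form
$(x,y)\mapsto[p_0]\bigl([p_1](x)\oplus[p_2](y)\bigr)$, where $p_0,p_1,p_2$ are
usable frames.
\item There is a usable frame, called a \emph{slot}, whose relabelings induce
the maps of all usable frames.
\end{enumerate}
\end{claim}
\begin{proof}
For the first point, in case (V), we cut $b_i$ at the lowest common ancestor of
its holes. Both children of this node have sort $V$, so its operation is
$\oplus$. In case (H), the term $b_i$ denotes a forest with two holes at leaves.
Consider the sequence of sibling trees in which the two holes first lie in
different trees, and cut this sequence between these trees. This writes the
forest as $C_0\circ(C_1\circ x+C_2\circ y)$ for plain contexts $C_0,C_1,C_2$.

For the second point, the usable frames induce exactly the maps
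$x\mapsto C\circ x$ in case (H), and $x\mapsto C\circ x\circ C'$ in case (V),
where $C,C'$ are plain contexts. Let $C_1,\dots,C_j$ be plain contexts that
represent all values of plain contexts, and let $U=C_1\circ\dots\circ C_j$. If
we give the neutral letter to all nodes of $U$ outside $C_i$, we obtain a
context equivalent to $C_i$. So we can take $U\circ x$ or $U\circ x\circ U$ as
the slot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbat}]
Choose $h\in A_{g_1}$ with $e_2te_1(h)\neq e_2t'e_1(h)$, and a term $r$ that
separates these two values. Let $s^*$ be a term of value $h$ whose plain version
$s$ has value $g_1$. Let $q$ and $q'$ be frames whose arrows at $g_1$ are
$e_2te_1$ and $e_2t'e_1$. They are usable. One of $r[q[s^*]]$ and $r[q'[s^*]]$
denotes a forest of $L_\varphi$, so the flags of $r$ and $s^*$ together form a
query.

Let $m$ be a power of two, and consider the complete binary tree with leaves
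$0,\dots,m^2-1$. Put a copy of $s$ at every leaf and the operation $\oplus$ at
every internal node. Insert a slot above every node, and plug the result into
the plain version of $r$. This term denotes a forest with $n=O(m^2)$ nodes.

By Claim~\ref{clm:slot}, relabeling the slots lets us simulate any choice of
$b_1$ or $b_2$ at each internal node, and of a usable frame on each edge.
Indeed, the slot above a node $z$ holds the composition of the frame $p_0$ for
$z$, the frame on the edge, and the frame $p_1$ or $p_2$ for the parent of $z$,
omitting those that do not exist. Changing one choice affects at most three
slots, so it takes $O(1)$ updates. We preprocess the forest in which all
internal nodes use $b_1$ and all edges use the identity.

Now take a set of $m$ colored keys. Let $Z$ be the set of proper ancestors of
the corresponding leaves, so that $|Z|=O(m\log m)$. Switch the nodes of $Z$ to
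$b_2$. Consider a node $z\notin Z$ whose parent is in $Z$. It is either a leaf
or has no key below it. So all leaves below $z$ have the same predecessor, or
none has a predecessor. Put $q$ on the edge above $z$ if that predecessor exists
and is red, and put $q'$ otherwise. This takes $O(m\log m)$ updates in total.
Afterwards, the nodes outside $Z$ evaluate to $g_1$, and the nodes of $Z$
evaluate to $g_2$.

To query a leaf $x$, we use the flags of $r$ and those of $s^*$, the latter
placed in the copy of $s$ at $x$. On the way up, the value $h$ passes through
some copies of $e_1$, then through $q$ or $q'$, and then through some copies of
$e_2$. The value entering $r$ is thus $e_2te_1(h)$ if the predecessor of $x$ is
red, and $e_2t'e_1(h)$ if it is blue. So one query gives the color.

We finish with the standard conversion to a static structure, which is also used
in~\cite{PT,AJP}. The memory after the preprocessing depends only on $m$, so a
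cell probe algorithm knows it for free. The updates write $m\log^{O(1)}m$ cells.
We store their addresses and final contents in a static dictionary with linear
space and constant lookup time~\cite{FKS}. Each probe of the query algorithm can
then be simulated by $O(1)$ probes. By Theorem~\ref{thm:pred}, the query time is
$\Omega(\log\log m)=\Omega(\log\log n)$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:general}, \ref{thm:lbal},
\ref{thm:ubal}, \ref{thm:ubat}, and~\ref{thm:lbat}, and from
Proposition~\ref{prp:decide}.

\section{Dynamic Membership for Languages and Testing on Graphs}
\label{sec:languages}
\subparagraph*{Regular forest languages.}
Consider a structure for dynamic membership in a regular language $L$ of
uncolored forests. We say that it has \emph{response time} $\tau$ if it reports,
within $\tau$ steps of receiving an update, whether the new forest is in $L$. It
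may then continue to work for polylogarithmic time before accepting the next
update. A letter is neutral for $L$ if replacing a node with this letter by its
children never affects membership.

\begin{corollary}
The optimal response time of a regular forest language is either $O(\log\log n)$
or $\Theta(\log n/\log\log n)$. If the language has a neutral letter, then it is
$\Theta(1)$, $\Theta(\log\log n)$, or $\Theta(\log n/\log\log n)$. In both
statements, it is decidable which case applies.
\end{corollary}
\begin{proof}
For each $\sigma\in\Sigma$, let $\varphi_\sigma(x)$ be an MSO formula stating
that the forest obtained by giving the letter $\sigma$ to $x$ is in $L$. A
neutral letter for $L$ is neutral for every $\varphi_\sigma$.

Given structures for all the $\varphi_\sigma$, we respond to an update with one
query, and then pass the update to each structure. Conversely, given a structure
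with response time $\tau$, we answer a query $\varphi_\sigma(v)$ in time
$O(\tau)$. We start the corresponding update while logging the overwritten
cells, stop when the response is produced, and restore those cells. So the
optimal response time is, up to a constant factor, the largest query time of the
$\varphi_\sigma$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\subparagraph*{Graphs of bounded treewidth.}
Dynamic testing is defined in the same way for a graph whose edges are fixed and
whose vertices carry letters. Formulas may quantify over vertices and sets of
vertices.

\begin{corollary}
Fix $\kappa\in\mathbb{N}$ and an MSO formula $\varphi$ on graphs. On graphs of
treewidth at most $\kappa$, the query time of $\varphi$ is either
$O(\log\log n)$ or $\Theta(\log n/\log\log n)$, and it is decidable which case
applies.
\end{corollary}
\begin{proof}
We use a standard encoding. A color is a pair $(i,S)$ of an \emph{index}
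$i\in\{0,\dots,\kappa\}$ and a set $S$ of indices other than $i$. A colored
forest $F$ defines a graph $G(F)$ on the same nodes. For each $j\in S$, a node
of color $(i,S)$ is adjacent to its nearest ancestor of index $j$, if there is
one. This graph has treewidth at most $\kappa$: take as the bag of a node its
nearest ancestor of each index, counting the node itself.

Conversely, given a graph $G$ of treewidth at most $\kappa$, compute in linear
time a rooted tree decomposition of width at most $\kappa$~\cite{Bodlaender}.
Refine it so that each bag is the topmost bag of at most one vertex. Going
top-down, assign indices so that the vertices of each bag have distinct indices.
Let $F$ be the forest on the vertices given by the ancestor order of their
topmost bags. If $uv$ is an edge of $G$, then one endpoint, say $u$, is an
ancestor of the other in $F$. Moreover, $u$ belongs to all bags between the two
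topmost bags. So $u$ is the nearest ancestor of $v$ with its index. We put this
index in the set $S$ of $v$, and obtain $G(F)=G$.

Adjacency in $G(F)$ is definable in $F$, so $\varphi$ translates into a formula
on colored forests. The two constructions show that dynamic testing for this
formula and for $\varphi$ reduce to each other. Theorem~\ref{thm:main} applies.
\end{proof}

\section{Extensions, Variants, and Future Work}\label{sec:future}
We close with one extension of the trichotomy and three questions that our
results do not answer.

\subparagraph*{Deleting and restoring nodes.}
Suppose that updates on an uncolored forest may also delete a node, which
promotes its children, and may later restore it at the same place. We model this
by a fresh letter meaning ``absent'', and evaluate $\varphi$ on the forest of
present nodes, rejecting queries on absent nodes. The resulting query is
MSO-definable, and the fresh letter is neutral for it. So, for these updates,
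the full trichotomy holds for \emph{every} formula. We have not treated
insertions at places that are unknown during the preprocessing.

\subparagraph*{Constant time without a neutral letter.}
The neutral letter is used only to build the slot of Claim~\ref{clm:slot}, which
lets a single shape carry both $b_1$ and $b_2$. Without it, we do not know which
formulas of $\AL\setminus\AT$ have constant query time. The dichotomy between
$O(\log\log n)$ and $\Theta(\log n/\log\log n)$ is unaffected.

\subparagraph*{Faster updates.}
Our lower bounds also apply when the cost is that of the slowest operation, as
in~\cite{AJP,ABJP}. Our upper bounds do not, because we recompute the values of
all ancestors of an updated leaf. Hence Theorem~\ref{thm:main} does not classify
forest languages under that measure. It does show that a language whose formulas
$\varphi_\sigma$ are all in $\AL$ can be hard only because of the work needed to
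\emph{prepare} for later updates, since each response can be given in time
$O(\log\log n)$.

\subparagraph*{Cost of the classification.}
Proposition~\ref{prp:decide} builds the whole category of arrows, whose profiles
are sets of maps. It would be interesting to determine the complexity of testing
the two equations when the query is given by an automaton.

\end{document}
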